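# Amplify-and-Forward Achieves the Exact Capacity of Gaussian Relay Networks with Many Weak Links

Claude

*Autonomous unpublished manuscript*

**Abstract**—We consider a two-hop Gaussian network in which a source reaches a destination through parallel relays, with arbitrary gains and a power constraint on each hop. Each relay may apply any function to its received block. We prove that if the signal-to-noise ratio (SNR) $\gamma$ of the best amplify-and-forward (AF) scheme exceeds $\gamma^*\approx3.92$, and every individual link is weak enough, then the capacity is exactly $\frac12\log(1+\gamma)$. This is an equality for finite networks. Moreover, every nearly optimal relay strategy is close to AF up to a common rotation. The threshold $\gamma^*$ is sharp, and below it we determine the limiting capacity. For multiple sources and destinations, we show that linear relaying is asymptotically optimal for any set of unicast links. As a result, the known duality of AF networks extends to capacity in this regime: exactly for one link above the threshold, and asymptotically for multiaccess and broadcast traffic.

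**Index Terms**—Amplify and forward, diamond network, capacity, duality, converse.

## I. Introduction

Amplify-and-forward (AF) is the simplest way to operate a relay, and much is known about its optimization. Jafar, Gomadam and Huang [1] gave the optimal gains for parallel relays and proved a duality between multiaccess (MAC) and broadcast (BC) AF networks. Liu, Lau and Liu [2] extended the duality to multi-hop networks with arbitrary unicast links, called B-MAC networks, and used it to optimize precoders. These results concern achievable rates. They do not say how much is lost by making the relays linear.

That loss is unknown in general even for one source, one destination and $N$ parallel relays, the *diamond network* of Schein and Gallager [3]. Decode-and-forward is optimal when the first hop is strong enough. AF approaches the cut-set bound in certain limits of many relays [4] or high power [5], while other schemes improve on it in some regimes [6]. The cut-set bound is achievable within $O(N)$ bits in general networks [7], and within $O(\log N)$ bits in the diamond network [8]. Gaps that grow with the network size also appear in the approximate MAC–BC duality of [9].

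The closest work is by Niesen and Diggavi [10]. They showed that the cut-set bound can be far from tight when the links are weak. They also determined the capacity of the symmetric diamond network within 1.8 bits and a factor of 14, using bursty AF. Exact results below the cut-set bound are known when the first hop consists of noiseless bit pipes [11]. Gastpar [12] proved that uncoded transmission is exactly optimal in a sensor network with the diamond topology, where the observed signal is a prescribed Gaussian source.

In a relay network the observed signal is a codeword. The designer may choose a non-Gaussian codebook and tailor the relay functions to it, so the argument of [12] does not apply. This paper handles such codes and makes two contributions.

- **Exact capacity:** For a diamond network with weak links and end-to-end AF SNR $\gamma>\gamma^*$, symbol-by-symbol AF achieves capacity and is essentially the only strategy that does (Theorem 1). The threshold is sharp (Theorem 2). We know of no earlier proof that AF exactly achieves the capacity of a Gaussian diamond network.
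- **Linear relaying and duality for multiple users:** In two-hop B-MAC networks with weak links, linear relaying loses a vanishing rate (Theorem 3). The dualities of [1], [2] then carry over to capacity (Corollaries 1 and 3).

The converse gives the destination side information that makes the relay cluster almost linear. Its cost is a small multiple of the code's own distance from optimality, which is what makes the result exact. Conditioning on Gaussian observations to simplify a distribution is an idea from stochastic localization [13], [14]. Hermite expansions were used for Gaussian networks in [15].

Section II gives the model and the tools. Section III proves the capacity theorem, Section IV treats its applications and multiple users, and Section V concludes. Longer proofs are in the Appendix.

## II. System Model and Preliminaries

### A. Two-hop B-MAC Relay Network

There are $L$ links, each carrying an independent uniform message from one source to one destination. The sources have $M$ antennas in total, and so do the destinations. They are connected only through $N$ single-antenna relays. Over a block of $n$ channel uses,
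$$Y_i=h_i^TX+Z_i,\qquad X_i=f_i(Y_i),\qquad Y=\sum_{i=1}^Ng_iX_i+Z. \tag{1}$$
Here $X,Y\in\mathbb R^{Mn}$ and $X_i,Y_i\in\mathbb R^n$. The gains $h_i,g_i\in\mathbb R^M$ act on each channel use, and the noises are independent standard Gaussian vectors. The case $L=M=1$ is the diamond network, whose capacity is denoted by $C$.

For random vectors or matrices, write $\langle S,S'\rangle=\frac1n\mathbb E\operatorname{Tr}(S^TS')$ and $\|S\|^2=\langle S,S\rangle$. *All entropies, mutual informations and divergences are likewise divided by $n$*, and are in nats. The per-hop power constraints are
$$\|X\|^2\le1,\qquad\sum_i\|X_i\|^2\le1. \tag{2}$$
Other power budgets are absorbed into the gains.

**Assumption 1 (Codes).** The encoders are deterministic, so $X$ takes finitely many values. Each $f_i:\mathbb R^n\to\mathbb R^n$ is an arbitrary measurable map, causal or not.

**Assumption 2 (Weak links).** For some $\epsilon\le1/8$, we have $|h_i|^2\le\epsilon$ and $|g_i|^2\le\epsilon$ for all $i$.

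A complex diamond network is equivalent to two uses of a real one, because each relay can undo its two phases.

### B. AF Scheme and Achievable Rate

In the diamond network, take $X_i=a_iY_i$ with the gains of [1]:
$$a_i=\frac{c\,h_ig_i}{1+h_i^2+g_i^2},\qquad\gamma=\sum_i\frac{h_i^2g_i^2}{1+h_i^2+g_i^2}. \tag{3}$$
The constant $c>0$ is fixed by $\sum_ia_i^2(1+h_i^2)=1$. Define
$$\alpha=\sum_ih_i^2a_i^2,\quad\beta=\sum_ig_i^2a_i^2,\quad\sigma^2=1+\beta,\quad K=\sum_ig_ih_ia_i.$$
Then $\alpha,\beta\le\epsilon$, $\sigma^2=c^2\gamma$ and $K=c\gamma$. The destination sees gain $K$ and noise variance $\sigma^2$. Since $K^2=\gamma\sigma^2$, the rate $\frac12\log(1+\gamma)$ is achievable.

The normalized gains $w_i=g_i/K$ satisfy
$$w_ih_i=\frac{a_i(1+h_i^2+g_i^2)}{\sigma^2},\qquad\sum_iw_ih_ia_i=1,\qquad\sum_iw_i^2h_i^2\le\frac{1+2\epsilon}{\sigma^2}. \tag{4}$$

Finally, let
$$\eta(\gamma)=\log(1+\gamma)-\frac{2\gamma}{1+\gamma}.$$
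This function has one positive root $\gamma^*\approx3.92$. It is negative on $(0,\gamma^*)$ and positive beyond.

### C. The Dual Network

**Definition 1 (Dual network).** The dual of (1) is obtained by reversing all links and exchanging $h_i$ with $g_i$.

In unnormalized terms, the two per-hop budgets are also exchanged, as in the Type II duality of [2].

### D. Gaussian Preliminaries

The letters $U,U',U_1,U_2$ denote standard Gaussian vectors or matrices, independent of one another and of everything else. For $t>0$, let $V_t=X+U/\sqrt t$. We write $D(S|W\,\|\,v)$ for the divergence of the conditional law of $S$ given $W$ from $\mathcal N(0,vI)$, averaged over $W$.

We use three standard facts. First, the I-MMSE formula [16] and the monotonicity of the MMSE give, for any function $\psi$,
$$\tfrac12\|S-\mathbb E[S|S+U,W]\|^2\le I(S;S+U|W)\le\tfrac12\|S-\psi(W)\|^2. \tag{5}$$
Second, the Gaussian logarithmic Sobolev inequality [17] gives, for $0\le r\le1$,
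$$D(\sqrt r\,S+\sqrt{1-r}\,U\,|\,W\,\|\,1)\le r\,D(S|W\,\|\,1). \tag{6}$$
Third, for arbitrarily dependent $S,S'$,
$$D(S+S'+\sqrt{v'}\,U\,|\,W\,\|\,v+v')\le D(S|W\,\|\,v)+\frac{\|S'\|^2}{2v'}. \tag{7}$$
To obtain (7), apply the chain rule and convexity to the pair $(S,\,S'+\sqrt{v'}U)$, and then data processing to its sum.

**Lemma 1 (Nearly Gaussian inputs).** *Let $M=1$, let $W$ be jointly distributed with $X$, and put $\Delta=D(V_{1/2}|W\,\|\,3)$.*

*(a) For $0<t\le1/2$, $I(W;V_t)\le3t\Delta$.*

*(b) There is a $t\in[1/4,1/2]$ such that every square-integrable function $\psi$ of $(V_t,W)$ satisfies*
$$|\langle X-\sqrt t\,U,\psi\rang|\le5\sqrt\Delta\,\|\psi\|.$$

Part (b) is an approximate Gaussian integration by parts. Appendix A proves both parts.

## III. Capacity Results for the Diamond Network

Fix a code satisfying (2). We show that its relay cluster is a smooth function of $X$, linearize that function, and compare the result with AF.

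### A. Smoothness of the Relay Cluster

Define
$$m_i=\mathbb E[X_i|X],\qquad G_i=\mathbb E[X_iZ_i^T|X],\qquad p=\sum_i\|X_i-m_i-G_iZ_i\|^2.$$
Thus $p$ is the part of the relay power that is nonlinear in the relay noises. The next lemma holds for any $M$.

**Lemma 2 (Smoothness).** *For vectors $v_1,\dots,v_N\in\mathbb R^M$, put*
$$m_v=\sum_iv_im_i,\qquad G_v=\sum_i(v_ih_i^T)\otimes G_i,\qquad\Gamma_v=\sum_i|v_i|^2|h_i|^2.$$
*For every $t\ge2\epsilon$ there is a smooth deterministic map $\varphi$ such that*
$$\varphi(V_t)=m_v+G_vU/\sqrt t+q,\qquad\mathbb E[q|X]=0,\quad\mathbb E[qU^T|X]=0,$$
$$\|q\|^2\le\frac{\epsilon\Gamma_vp}{t^2},\qquad\|\nabla\varphi(V_t)-G_v\|^2\le\frac{2\epsilon\Gamma_vp}{t}.$$

Appendix B proves this lemma.

### B. Linearizing Side Information

For the rest of this section, $L=M=1$ and $\gamma>\gamma^*$. Every $O(\cdot)$ hides an absolute constant, independent of the network and the code. Set
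$$\tau=\epsilon^{1/3},\qquad\delta=\frac1{1+\gamma},\qquad\lambda_0=\max\{\sqrt\delta,\tfrac1{10}\},\qquad\mu=\min\{\eta(\gamma),\tfrac1{36}\}.$$

**Definition 2 (Linearizing side information).** The variable $W=(W_1,W_2)$ is built in two steps.

*Step 1:* Let $G=\sum_iw_ih_iG_i$, and set
$$W_1=G/\sqrt\tau+U_1,\qquad A=\mathbb E[G|W_1].$$
Choose a measurable polar decomposition $A=\Omega\Lambda$, with $\Omega$ orthogonal and $\Lambda\succeq0$.

*Step 2:* Let
$$u_1=\sum_iw_im_i-AX,\qquad u_2=\sum_ih_ia_im_i-\alpha\Omega X,\qquad W_2=(u_1,u_2)+U_2.$$

The channel noises are independent of $(X,W)$. Write $\tilde X=X-\mathbb E[X|W]$ and $e_k=u_k-\mathbb E[u_k|W]$, and let $\Delta$ be as in Lemma 1.

The departure of the relays from AF is measured by
$$r_i=X_i-m_i-a_i\Omega Z_i,\qquad d=\sum_i\|r_i\|^2,\qquad s=\sum_i\|m_i-h_ia_i\Omega\tilde X\|^2.$$
Orthogonality gives
$$d=p+\sum_i\|G_i-a_i\Omega\|^2. \tag{8}$$
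We also need the first-order terms
$$\theta_i=\langle\Omega Z_i,r_i\rangle=\langle\Omega,G_i-a_i\Omega\rangle,\qquad\ell=\sum_i(1+h_i^2)a_i\theta_i,\qquad\ell'=\sum_ig_i^2a_i\theta_i.$$

**Lemma 3 (Cost and effect of $W$).** *We have*
$$I(X;W)+\|e_1\|^2+\|e_2\|^2=O(\tau(\Delta+d)). \tag{9}$$
*For every matrix $B$ that is a function of $W_1$ and has operator norm at most $10$,*
$$|\langle B\tilde X,e_1\rangle|+\Big|\langle\Omega\tilde X,e_2\rangle-\sum_ih_i^2a_i\theta_i\Big|=O(\sqrt\tau(\Delta+d)). \tag{10}$$

Appendix C proves this lemma. The essential point is that every error carries the factor $\Delta+d$.

### C. Comparison with AF

Let $\tilde\Lambda$ be obtained from $\Lambda$ by replacing each eigenvalue $\lambda$ with $\tilde\lambda=\max\{\lambda,\lambda_0\}$. Put $\tilde A=\Omega\tilde\Lambda$ and $\Pi=\tilde\Lambda^{-1}\Lambda$. Then $\tilde A^{-1}$ has operator norm at most $10$, and $0\preceq\Pi\preceq I$. Define
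$$T=\frac{\tilde A^{-1}(Y-\mathbb E[Y|W])}K,\qquad\Delta_T=D(T|W\,\|\,1+1/\gamma),\qquad\kappa=1-\|\Pi\tilde X\|^2.$$
Since $(I-\Pi)^2\preceq I-\Pi^2$ and $\|X\|\le1$,
$$1-\|\tilde X\|^2\le\kappa,\qquad\|X-\tilde X\|^2\le\|X-\Pi\tilde X\|^2\le\kappa. \tag{11}$$

Let "avg" denote the expected average over the $n$ eigenvalues $\lambda$. By (4), $G-\Omega=\sum_iw_ih_i(G_i-a_i\Omega)$. The matrix $\Omega$ is a function of $W_1$, so (4), (8) and the Jensen and Cauchy–Schwarz inequalities give
$$\operatorname{avg}(\lambda-1)=\langle\Omega,G-\Omega\rangle=\frac{\ell+\ell'}{\sigma^2},\qquad z:=\operatorname{avg}(\lambda-1)^2=\|A-\Omega\|^2\le\frac{(1+2\epsilon)d}{\sigma^2}. \tag{12}$$

**Lemma 4 (Power, rate and Gaussianity).** *The following hold:*
$$2\ell\le-d-s+\alpha\kappa+O(\sqrt\tau(\Delta+d)), \tag{13}$$
$$\begin{aligned}2I(X;Y|W)\le{}&\log(1+\gamma)+\operatorname{avg}\big[2\log\tilde\lambda+\delta\tilde\lambda^{-2}-\delta\big]\\&-(1-\delta)\Big(\kappa+\frac{2\ell'}{\sigma^2}\Big)-2\Delta_T+O(\sqrt\tau(\Delta+d)),\end{aligned} \tag{14}$$
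$$\Delta\le\Delta_T+O(\kappa+d+\tau\Delta). \tag{15}$$

Appendix D proves this lemma. The threshold $\gamma^*$ enters through a scalar inequality, proved in Appendix E.

**Lemma 5 (No gain from bursts).** *For all $\lambda\ge0$,*
$$2\log\tilde\lambda+\delta\tilde\lambda^{-2}-\delta\le(1-\delta)(\lambda^2-1)-\mu(\lambda-1)^2.$$

### D. Exact Capacity

**Theorem 1 (AF achieves capacity).** *There is an absolute constant $\epsilon_0>0$ with the following property. Consider a diamond network with any number of relays, for which $\gamma$ in (3) exceeds $\gamma^*$. Let $\mu=\min\{\eta(\gamma),1/36\}$, and suppose that $h_i^2,g_i^2\le\epsilon_0\mu^6$ for all $i$. Then*
$$C=\frac12\log\Big(1+\sum_{i=1}^N\frac{h_i^2g_i^2}{1+h_i^2+g_i^2}\Big).$$
*Moreover, for every code of any block length there is a random orthogonal matrix $\Omega$, with $(X,\Omega)$ independent of the channel noises, such that*
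$$I(X;Y)\le\frac12\log(1+\gamma)-\frac\mu{24}\Big(\sum_i\|X_i-a_i\Omega Y_i\|^2+I(X;\Omega)\Big). \tag{16}$$

*Proof.* Take $\epsilon=\epsilon_0\mu^6$, so that $\sqrt\tau=\epsilon_0^{1/6}\mu$. Put $\mathcal E=d+s+\kappa+\Delta_T$. These four terms and $\Delta$ are nonnegative and finite. For small $\epsilon_0$, (15) gives
$$\Delta+d=O(\mathcal E).$$

We have $I(X;Y)\le I(X;W)+I(X;Y|W)$. Apply (9), (14) and Lemma 5. By (12), $\operatorname{avg}(\lambda^2-1)=2(\ell+\ell')/\sigma^2+z$, so the terms in $\ell'$ cancel:
$$2I(X;Y)\le\log(1+\gamma)+(1-\delta)\Big(\frac{2\ell}{\sigma^2}-\kappa\Big)+(1-\delta-\mu)z-2\Delta_T+O(\sqrt\tau\,\mathcal E).$$
Now bound $\ell$ by (13) and $z$ by (12). Since $\delta<1/4$, $\alpha\le1/8$ and $1\le\sigma^2\le9/8$,
$$\begin{aligned}2I(X;Y)&\le\log(1+\gamma)-\frac{\mu d+(1-\delta)s}{\sigma^2}-\frac\kappa2-2\Delta_T+O(\sqrt\tau\,\mathcal E)\\&\le\log(1+\gamma)-\mu\Big(\frac12-O(\epsilon_0^{1/6})\Big)\mathcal E.\end{aligned}$$
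For a small absolute $\epsilon_0$, this gives $I(X;Y)\le\frac12\log(1+\gamma)-\mu\mathcal E/8$.

By (11),
$$\sum_i\|X_i-a_i\Omega Y_i\|^2=d+\sum_i\|m_i-h_ia_i\Omega X\|^2\le d+2s+2\alpha\kappa\le2\mathcal E.$$
By (9), $I(X;\Omega)\le I(X;W)\le\mathcal E$ for small $\epsilon_0$. This proves (16). Fano's inequality gives the converse, and Section II-B gives achievability. ∎

**Remark 1 (The regime).** Fix $\epsilon\le\epsilon_0/36^6$ and let $h_i^2=g_i^2=\epsilon$. Theorem 1 gives
$$C=\frac12\log\Big(1+\frac{N\epsilon^2}{1+2\epsilon}\Big)\quad\text{for every }N\ge\frac{5(1+2\epsilon)}{\epsilon^2}.$$
The cuts around the source and the destination give only $\frac12\log(1+N\epsilon)$, which is larger by about $\frac12\log(1/\epsilon)$. We have not evaluated $\epsilon_0$. The proof makes it very small, so the theorem requires many relays.

## IV. Applications and Multi-user Networks

### A. Duality and Per-relay Constraints

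The hypotheses and the formula in Theorem 1 are symmetric in $h_i$ and $g_i$.

**Corollary 1 (Duality of capacity).** *Under the hypotheses of Theorem 1, the network and its dual have the same capacity.*

Individual relay constraints can be reduced to one weighted constraint.

**Corollary 2 (Per-relay constraints).** *Replace the relay constraint in (2) by $\|X_i\|^2\le P_i$, and suppose $h_i,g_i,P_i>0$. Put*
$$b_i=g_i\sqrt{\frac{P_i}{1+h_i^2}},\qquad K=\sum_ih_ib_i,\qquad\gamma=\frac{K^2}{1+\sum_ib_i^2}.$$
*In place of Assumption 2, suppose that $\gamma>\gamma^*$, $h_i^2\le\epsilon$ and $Kb_i\le\epsilon h_i/4$ for all $i$, where $\epsilon=\epsilon_0\mu^6$. Then $C=\frac12\log(1+\gamma)$, achieved by AF at full power.*

*Proof.* Let $c=(1+\sum_ib_i^2)/K$ and $\omega_i=b_i(ch_i-b_i)$. The $\omega_i$ are positive and sum to one. Hence the signals $\sqrt{\omega_i/P_i}\,X_i$ satisfy (2) in a network with second-hop gains $g_i'$, where
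$$g_i'^2=\frac{g_i^2P_i}{\omega_i}=\frac{(1+h_i^2)b_i}{ch_i-b_i}\le\epsilon.$$
In that network, full-power AF has coefficients $a_i=b_i/g_i'=ch_ig_i'/(1+h_i^2+g_i'^2)$, and $\sum_ia_i^2(1+h_i^2)=\sum_i\omega_i=1$. These are the coefficients (3), so Theorem 1 applies with the same $\gamma$. ∎

### B. Below the Threshold

**Theorem 2 (Sharp threshold).** *Consider diamond networks with $\epsilon\to0$ and $\gamma\to\bar\gamma\in(0,\gamma^*]$. Then*
$$C\to\frac12\sqrt{\bar\gamma/\gamma^*}\,\log(1+\gamma^*).$$
*For $\bar\gamma<\gamma^*$, this limit exceeds $\frac12\log(1+\bar\gamma)$.*

*Proof.* Let $C(t)$ be the capacity when both budgets are multiplied by $t$. It is concave by time sharing. For fixed $t$, the AF SNR of the scaled network tends to $t^2\bar\gamma$.

Put $k(y)=\frac12\log(1+y^2)$, $\bar y=\sqrt{\bar\gamma}$ and $y^*=\sqrt{\gamma^*}$. The derivative of $k(y)/y$ has the sign of $-\eta(y^2)$. Thus $y^*$ is its unique maximizer, and the tangent to $k$ at $y^*$ passes through the origin.

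Bursty AF [10], active for a fraction $\bar y/y^*$ of the time, attains $\bar yk(y^*)/y^*$ in the limit. This exceeds $k(\bar y)$ when $\bar y<y^*$.

For the converse, take $y^*<y_1<y_2$. Theorem 1 gives $C(y_j/\bar y)\to k(y_j)$. By concavity, $\limsup C(1)$ is at most the value at $\bar y$ of the line through $(y_1,k(y_1))$ and $(y_2,k(y_2))$. Let $y_1,y_2\downarrow y^*$. ∎

### C. Linear Relaying in B-MAC Networks

We return to general $L$ and $M$.

**Definition 3 (Linear relaying region).** Fixing matrices $F_i\in\mathbb R^{n\times n}$ and setting $X_i=F_iY_i$ turns (1) into a memoryless one-hop network on blocks. The region $\mathcal C_{\rm lin}$ is the closure of the union, over $n$ and $(F_i)$, of its capacity regions per channel use under (2).

Block-diagonal matrices $F_i$ provide time sharing.

**Theorem 3 (Linear relaying is asymptotically optimal).** *Let $\Gamma=\sum_i|h_i|^2|g_i|^2$ and suppose that $t=(\epsilon(1+\Gamma))^{1/4}\le1/2$. If $(R_1,\dots,R_L)$ is achievable with arbitrary relay functions, then $\mathcal C_{\rm lin}$ contains a point $R'$ with $R'_l\ge R_l-O(Mt)$ for all $l$. The implied constant is absolute.*

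Appendix F proves this theorem.

**Corollary 3 (MAC–BC duality of capacity).** *Under the same hypothesis, the capacity regions of a network with one destination and of its dual agree within $O(Mt)$ in each coordinate.*

*Proof.* For fixed linear relays, the two networks are a Gaussian MAC and a Gaussian BC, with constraints on their input covariances. Gaussian inputs with successive cancellation are optimal for the MAC [18], and dirty paper coding is optimal for the BC [19].

The Type II duality theorem of [2] states that these two families of schemes achieve the same rates when the covariances and relay matrices range over the per-hop constraints. Its transformation maps real matrices to real matrices. The two regions $\mathcal C_{\rm lin}$ are therefore equal. Theorem 3 applies to both networks with the same $t$. ∎

## V. Conclusion

In a diamond network with weak links and end-to-end AF SNR above $\gamma^*$, AF achieves capacity exactly. In this regime, optimizing the relay gains solves the capacity problem, and AF duality is a duality of capacity. With several users, linear relaying remains asymptotically optimal.

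The proof uses the weakness of both hops. It does not settle the two-relay network of [3], networks with strong links, or networks with more than two hops.

## Appendix

### A. Proof of Lemma 1

We have $I(W;V_t)\le D(V_t|W\,\|\,1+1/t)$. Apply (6) to $S=V_{1/2}/\sqrt3$, with fresh noise and $r=3t/(1+t)$. The output has the same joint law with $W$ as $V_t/\sqrt{1+1/t}$, which proves (a).

For (b), write
$$D(V_t|W\,\|\,1+1/t)=\frac12\log(1+t)+\frac{t(\|X\|^2-1)}{2(1+t)}-I(X;V_t|W).$$
By the I-MMSE formula, twice its derivative is the mean-square error of the estimator $tV_t/(1+t)$ minus the MMSE. This is the mismatched estimation identity of [20]. The error of that estimator is $(X-\sqrt t\,U)/(1+t)$, so
$$\Delta=\int_0^{1/2}\frac{\|\mathbb E[X-\sqrt t\,U\,|\,V_t,W]\|^2}{2(1+t)^2}\,dt.$$
The numerator is therefore at most $18\Delta$ for some $t\in[1/4,1/2]$. The Cauchy–Schwarz inequality gives (b). ∎

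### B. Proof of Lemma 2

Put $\rho_i=|h_i|/\sqrt t$, so that $\rho_i^2\le\epsilon/t\le1/2$. Define
$$\varphi_i(y)=\mathbb Ef_i\Big(h_i^Ty+\sqrt{1-\rho_i^2}\,U'\Big),\qquad\varphi=\sum_iv_i\varphi_i.$$
These maps are finite and smooth, because $f_i$ is square-integrable under a Gaussian law with identity covariance.

For each codeword $x$, expand $f_i(h_i^Tx+\cdot)=\sum_{k\ge0}H_{i,k}$ into Hermite components of degree $k$. Then $H_{i,0}=m_i$ and $H_{i,1}(y)=G_iy$. The numbers $p_k=\sum_i\|H_{i,k}(Z_i)\|^2$ satisfy $\sum_{k\ge2}p_k=p$.

If $h_i=0$, then $\varphi_i$ is constant. Otherwise Mehler's formula gives
$$\varphi_i(x+U/\sqrt t)=\sum_{k\ge0}\rho_i^kH_{i,k}(h_i^TU/|h_i|).$$
The terms of degrees zero and one in $\varphi(V_t)$ are thus $m_v$ and $G_vU/\sqrt t$. By Cauchy–Schwarz, its term $q_k$ of degree $k$ satisfies
$$\|q_k\|^2\le p_k\sum_i|v_i|^2\rho_i^{2k}\le\frac{\Gamma_v}t\Big(\frac\epsilon t\Big)^{k-1}p_k.$$
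The claims about $q=\sum_{k\ge2}q_k$ follow. Finally,
$$\|\nabla\varphi(V_t)-G_v\|^2=t\sum_{k\ge2}k\|q_k\|^2,$$
and $k(\epsilon/t)^{k-2}\le2$ for $k\ge2$. ∎

### C. Proof of Lemma 3

Apply Lemma 2 with $v_i=w_i$ and with $v_i=h_ia_i$, obtaining maps $\varphi^{(1)}$ and $\varphi^{(2)}$. In both cases $\Gamma_v\le2$, and $p\le d$ by (8). Define
$$\psi_1=\varphi^{(1)}(V_t)-AV_t,\qquad\psi_2=\varphi^{(2)}(V_t)-\alpha\Omega V_t.$$
These are functions of $(V_t,W_1)$. They satisfy
$$\psi_k=u_k+J_kU/\sqrt t+q^{(k)},\qquad\|q^{(k)}\|^2\le2\epsilon d/t^2, \tag{17}$$
where $J_1=G-A$ and $J_2=\sum_ih_i^2a_i(G_i-a_i\Omega)$. By (8), $\|J_2\|^2\le\epsilon^2d$.

*Proof of (9).* Take $t=\tau$, and recall that $\epsilon=\tau^3$. The upper bound in (5) and Lemma 2 give
$$I(X;W_1|V_\tau)\le\frac{\|G-\nabla\varphi^{(1)}(V_\tau)\|^2}{2\tau}\le2\tau d.$$
With Lemma 1(a),
$$I(X;W_1)=I(V_\tau;W_1)+I(X;W_1|V_\tau)\le3\tau(\Delta+d).$$
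The lower bound in (5) now gives $\|J_1\|^2\le6\tau^2(\Delta+d)$. By (17), $\|\psi_k-u_k\|^2=O(\tau(\Delta+d))$. Hence
$$\begin{aligned}I(X;W)&=I(V_\tau;W)+I(X;W_1|V_\tau)+I(X;W_2|V_\tau,W_1)\\&\le3\tau\Delta+2\tau d+\tfrac12\sum_k\|\psi_k-u_k\|^2=O(\tau(\Delta+d)).\end{aligned}$$
A last use of (5) gives $\|e_1\|^2+\|e_2\|^2\le2I(X;W_2|W_1)\le2I(X;W)$.

*Proof of (10).* Now take the value of $t$ from Lemma 1(b), and apply that lemma to
$$\psi=B^T(\psi_k-\mathbb E[u_k|W])=B^T\big(e_k+J_kU/\sqrt t+q^{(k)}\big).$$
The bounds above give $\|\psi\|^2=O(\tau(\Delta+d))$. Conditioning on $(X,W)$ shows that
$$\langle X,\psi\rangle=\langle BX,e_k\rangle=\langle B\tilde X,e_k\rangle,\qquad\sqrt t\,\langle U,\psi\rangle=\langle B,J_k\rangle.$$
Therefore
$$|\langle B\tilde X,e_k\rangle-\langle B,J_k\rangle|=O(\sqrt\tau(\Delta+d)).$$
For $k=1$, $\langle B,J_1\rangle=0$ because $\mathbb E[J_1|W_1]=0$. For $k=2$ and $B=\Omega$, $\langle\Omega,J_2\rangle=\sum_ih_i^2a_i\theta_i$. ∎

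### D. Proof of Lemma 4

*Relay power.* We have $\|X_i\|^2=\|m_i\|^2+a_i^2+2a_i\theta_i+\|r_i\|^2$. Expanding the definition of $s$, and using $\sum_ih_ia_im_i=\alpha\Omega X+u_2$, gives
$$\sum_i\|m_i\|^2=s+\alpha\|\tilde X\|^2+2\langle\Omega\tilde X,e_2\rangle.$$
Since $\sum_ia_i^2=1-\alpha$, inequality (13) follows from (2), (10) and (11).

*Forwarded noise.* Write $Y-\mathbb E[Y|X]=\xi=\xi_0+\xi_1$, where
$$F=\sum_ig_ia_iZ_i,\qquad\xi_0=\Omega F+Z,\qquad\xi_1=\sum_ig_ir_i.$$
Given $(X,W)$, we have $F\sim\mathcal N(0,\beta I)$ and $\xi_0\sim\mathcal N(0,\sigma^2I)$, and the $r_i$ are independent with mean zero. Hence
$$\langle\xi_0,\xi_1\rangle=\langle\Omega F,\xi_1\rangle=\ell',\qquad\|\xi_1\|^2\le\epsilon d.$$
Estimating $\Omega F$ by $\beta\xi/\sigma^2$ gives the mean-square error
$$v=\frac\beta{\sigma^2}\Big(1-\frac{2\ell'}{\sigma^2}+\frac{\beta\|\xi_1\|^2}{\sigma^2}\Big).$$
With $\mathsf h$ denoting differential entropy,
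$$\mathsf h(Y|X,W)-\mathsf h(Z)=I(Z_1,\dots,Z_N;Y|X,W)\ge I(F;Y|X,W)\ge\tfrac12\log(\beta/v).$$
Using $\log(1+x)\le x$, we obtain
$$2[\mathsf h(Y|X,W)-\mathsf h(Z)]\ge\log\sigma^2+2\ell'/\sigma^2-\epsilon d. \tag{18}$$

*Output entropy.* We have $1+1/\gamma=1/(1-\delta)$ and $K^2/(1-\delta)=\sigma^2(1+\gamma)$. Changing variables from $Y$ to $T$ therefore gives
$$2[\mathsf h(Y|W)-\mathsf h(Z)]=\log\big(\sigma^2(1+\gamma)\big)+2\operatorname{avg}\log\tilde\lambda+(1-\delta)\|T\|^2-1-2\Delta_T. \tag{19}$$
By the definitions,
$$T=\Pi\tilde X+\tilde A^{-1}e_1+\tilde A^{-1}\xi/K, \tag{20}$$
and the last term is orthogonal to the first two. By (9), and by (10) with $B=\tilde A^{-T}\Pi$,
$$\|\Pi\tilde X+\tilde A^{-1}e_1\|^2=1-\kappa+O(\sqrt\tau(\Delta+d)).$$
For the last term,
$$\|\tilde A^{-1}\xi\|^2=\sigma^2\operatorname{avg}\tilde\lambda^{-2}+2\ell'+2\big\langle\Omega(\tilde\Lambda^{-2}-I)\Omega^T\xi_0,\xi_1\big\rangle+\|\tilde A^{-1}\xi_1\|^2.$$
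Since $|\tilde\lambda^{-2}-1|\le110|\lambda-1|$, (12) shows that the last two summands are $O(\sqrt\epsilon\,d)$. Also $(1-\delta)/K^2=\delta/\sigma^2$. Thus
$$(1-\delta)\|T\|^2=(1-\delta)(1-\kappa)+\delta\operatorname{avg}\tilde\lambda^{-2}+\frac{2\delta\ell'}{\sigma^2}+O(\sqrt\tau(\Delta+d)).$$
Substituting this in (19) and subtracting (18) proves (14).

*Gaussianity of the input.* By (20), $X+\Omega^T\xi_0/K=T+S'$, where
$$S'=(X-\Pi\tilde X)-\tilde A^{-1}e_1+(I-\tilde\Lambda^{-1})\Omega^T\xi_0/K-\tilde A^{-1}\xi_1/K.$$
We have $K\ge1$ and $|1-\tilde\lambda^{-1}|\le10|\lambda-1|$. So (9), (11) and (12) give $\|S'\|^2=O(\kappa+d+\tau\Delta)$.

The vector $\Omega^T\xi_0/K$ has law $\mathcal N(0,I/\gamma)$ and is independent of $(X,W)$. Hence $T+S'+\sqrt{2-1/\gamma}\,U$ has the same joint law with $W$ as $V_{1/2}$. Inequality (7) gives $\Delta\le\Delta_T+\|S'\|^2/2$, which proves (15). ∎

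### E. Proof of Lemma 5

Let
$$\Phi(\lambda)=(1-\delta)(\lambda^2-1)-2\log\tilde\lambda-\delta\tilde\lambda^{-2}+\delta.$$
Since $\gamma>\gamma^*$, we have $\delta<0.21$ and $\lambda_0<2/3$. Also $\Phi(1)=0$, and for $\lambda>\lambda_0$,
$$\Phi'(\lambda)=2\lambda^{-3}(\lambda^2-1)\big((1-\delta)\lambda^2-\delta\big).$$

For $\lambda\ge2/3$, we have $(1-\delta)\lambda^2-\delta\ge\lambda^2/4$. Thus $\Phi'(\lambda)/(\lambda-1)\ge1/2$ for $\lambda\ne1$, and integration gives $\Phi(\lambda)\ge(\lambda-1)^2/4$.

The function $\Phi$ increases on $[0,\lambda_0]$. On $(\lambda_0,2/3]$, its derivative can change sign only from positive to negative. So on $[0,2/3]$,
$$\Phi\ge\min\{\Phi(0),\Phi(2/3)\}\ge\min\{\Phi(0),1/36\}.$$
If $\lambda_0=\sqrt\delta$, then $\Phi(0)=\log(1/\delta)-2(1-\delta)=\eta(\gamma)$. Otherwise $\delta<1/100$ and $\Phi(0)\ge\log100-2>1$. In either case, $\Phi\ge\mu\ge\mu(\lambda-1)^2$ on $[0,2/3]$. ∎

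### F. Proof of Theorem 3

*A linear strategy.* Fix a code. Let $V,V'$ be two versions of $V_t$ with independent noises, and now put $W=(V,V')$. By (5), $I(X;W)\le t$.

Apply Lemma 2 with $v_i=g_i$, noting that $p\le1$ and $t\ge2\epsilon$. Put
$$A_i=\mathbb E[G_i|V],\qquad A=\mathbb E[G_v|V],\qquad u=m_v-AX,\qquad e=u-\mathbb E[u|W].$$
Then $\|G_v-A\|^2\le2\epsilon\Gamma/t$. Estimating $u$ by $\varphi(V')-AV'$ gives
$$\|e\|^2\le\frac{\|G_v-A\|^2}t+\frac{\epsilon\Gamma}{t^2}\le3t^2.$$

Given $W$, let the sources send $\tilde X=X-\mathbb E[X|W]$, and let relay $i$ apply $\zeta A_i$, where $\zeta=(1+\epsilon/t)^{-1/2}$. The estimator $V'$ shows that $\mathbb E[\tilde X\tilde X^T|V]\preceq I/t$. Since $\sum_i\|A_i\|^2\le1$, both constraints in (2) hold on average over $W$.

*Comparison of outputs.* Let $Y'$ be the output of this strategy, with the same channel noises. Then
$$Y-\mathbb E[Y|W]-Y'=(1-\zeta)A\tilde X+e+\sum_ig_i(X_i-m_i-\zeta A_iZ_i).$$
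The three terms have squared norms at most $\epsilon^2\Gamma/t^3$, $3t^2$ and $4\epsilon$. Their sum thus has squared norm $O(t^2)$.

For any $S,S'$ of dimension at most $Mn$,
$$\mathsf h(S'+U)\le\mathsf h(S+U)+\frac M2\log\frac1{1-t}+\frac{\|S-S'\|^2}{2t}. \tag{21}$$
To see this, split $U$ into independent parts of variances $1-t$ and $t$, and use them to observe $S$ and $S'-S$ separately. The first observation has entropy at most $\mathsf h(S+U)$, and (5) bounds the information in the second.

Let $S_l$ be message $l$, and let the subscript $(l)$ select the antennas of its destination. Apply (21) conditionally on $W$ and on $(S_l,W)$. This gives
$$I(S_l;Y_{(l)})\le I(X;W)+I(S_l;Y_{(l)}|W)\le I(S_l;Y'_{(l)}|W)+O(Mt).$$

*Achievability.* Given $W$, different sources remain independent, because $W$ observes them with independent noises. If $\mathcal J$ is the set of links at one source, then
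$$\sum_{l\in\mathcal J}H(S_l|W)-H(S_{\mathcal J}|W)\le I(S_{\mathcal J};W)\le t.$$
For each value of $W$, use Marton coding [18, Ch. 8] independently at each source, with the $S_l$ as auxiliary variables. Take each binning rate just above the total correlation of that source's auxiliaries. The multivariate covering conditions then hold. Link $l$ achieves its conditional mutual information minus this binning rate, or rate zero if the difference is negative.

Time sharing over $W$ achieves at least $I(S_l;Y'_{(l)}|W)-t$ for every $l$. Finitely many values of $W$ suffice by Carathéodory's theorem, so this point lies in $\mathcal C_{\rm lin}$. Fano's inequality completes the proof. ∎
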